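\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Hplane}{\mathbb H^2}
\newcommand{\Hor}{\mathcal H}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\begin{document}

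\title{Increasing Words and Horocyclic Orbit Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Dal'Bo, Farre, Landesberg and Minsky: horocyclic flows can have non-trivial minimal sets, conservative ergodic locally finite measures that are singular to all their geodesic translates, and orbit closures of any Hausdorff dimension in $(1,2)$. The examples are Schottky groups. The orbit closures are computed by the chain rule, and the measure comes from tossing a fair coin.
\end{abstract}

\maketitle

On a geometrically finite hyperbolic surface, the orbit closures and the invariant measures of the horocyclic flow are classified, through work that starts with Hedlund \cite{Hedlund} and includes \cite{Furstenberg,Burger,Roblin}. Geometrically infinite surfaces allow much more. A non-wandering horocycle may be neither closed nor dense in the non-wandering set \cite{DS}, and there may be no minimal set at all \cite{Kulikov,Matsumoto}.

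Dal'Bo, Farre, Landesberg and Minsky \cite{DFLM} recently found the first non-trivial minimal sets, together with new invariant measures and orbit closures of every dimension between $1$ and $2$. They study geodesic rays on what they call loom surfaces, with tools from \cite{FLM1,FLM2}. In this paper we prove their main theorem by a direct computation with M\"obius maps of the real line.

\subsection*{Main Results}
Let $\Gamma$ be a discrete torsion-free subgroup of $G=\PSL_2(\R)$, and let $\Sigma=\Gamma\backslash\Hplane$. The geodesic and horocyclic flows on $\T^1\Sigma\cong G/\Gamma$ are the left actions of the groups $A=\{a_t\}$ and $N=\{n_s\}$, where
\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
n_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
The non-wandering set $\mathcal E$ of $N$ consists of the vectors whose forward endpoint is a limit point of $\Gamma$. It is closed and $AN$-invariant. A non-empty set is \emph{$N$-minimal} if it is the closure of the $N$-orbit of each of its points.

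\begin{theorem*}[Dal'Bo--Farre--Landesberg--Minsky]\leavevmode
\begin{enumerate}[leftmargin=*]
\item For some $\Sigma$, there is an $N$-minimal set $F\subset\T^1\Sigma$ that is not $\mathcal E$ and is not one $N$-orbit. It is the support of an $N$-invariant measure $\mu$ that is locally finite, infinite, ergodic and conservative, and satisfies $a_t.\mu\perp\mu$ for every $t\ne0$.
\item Every $\alpha\in(1,2)$ is the Hausdorff dimension of an $N$-orbit closure in $\T^1\Sigma_\alpha$, for some surface $\Sigma_\alpha$.
\end{enumerate}
\end{theorem*}

Part (1) follows from Theorems \ref{thm:minimal} and \ref{thm:measure}, and part (2) is Corollary \ref{cor:dimension}.

\begin{remarks*}\leavevmode
\begin{itemize}[leftmargin=*]
\item Our measure $\mu$ is explicit. The proof also shows that, up to scaling, it is the only locally finite $N$-invariant measure on $F$.
\item The plan of the examples is due to \cite{DFLM}. There, each of a sparse sequence of crossings has a cost, its slack, and a ray of finite slack eventually takes crossings in increasing order. Summable slacks give a minimal set, and slacks bounded below give sumsets. Our parameters $t_k$ play the role of the slacks, and Lemma \ref{lem:main} plays that of the Weaving Lemma. We build our own surfaces, and make no claim about general loom surfaces.
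\item Infinitely generated Schottky groups are an established source of irregular horocycles \cite{DS}. The groups closest to ours are those of Gaye and Sy \cite{GS}, who answer a question of Bellis \cite{Bellis} by using isometric circles to find $x$ and $t>0$ with $a_tx\in\overline{Nx}$. Their computation corresponds to the easy inclusion in Theorem \ref{thm:semigroup}.
\end{itemize}
\end{remarks*}

\subsubsection*{Remark to the reader about the proof}
The one substantial step is Lemma \ref{lem:main}: a word whose derivative at $0$ is not small is, apart from one of finitely many prefixes, a product of generators in increasing order. This describes the whole orbit closure. We therefore need none of the shadowing and proximality results used in \cite{DFLM}, no general existence theorem for invariant measures, and neither ergodic decomposition nor Ratner's theorem. From outside we use only the classical duality of \S\ref{sec:duality} and textbook facts about measures and Hausdorff dimension.

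\section{Setup}

\subsection{The Space of Horocycles}\label{sec:duality}
We recall the standard duality between the horocyclic flow and the action of $\Gamma$ on horocycles; see for example \cite{Furstenberg,Dalbo}.

Let $\Hor$ be the space of horocycles in the upper half-plane. Write $(z,r)$ for the horocycle with base point $z\in\R$ and Euclidean diameter $r>0$. Then
\[
g(z,r)=(gz,\;g'(z)\,r)\qquad\text{for } g\in G \text{ with } gz\neq\infty.
\]
The stabilizer of $h=(0,1)$ is $N$, so $\pi(g)=g^{-1}h$ identifies $N\backslash G$ with $\Hor$. The base point of $\pi(g)$ is the forward endpoint of $g$. Left multiplication by $a_t$ induces the map $\phi_t(z,r)=(z,e^{-t}r)$, which commutes with $G$.

The rule $Z\mapsto\pi^{-1}(Z)/\Gamma$ is a bijection from $\Gamma$-invariant subsets of $\Hor$ to $N$-invariant subsets of $G/\Gamma$, and it respects orbits and closures. If $x_0\in G/\Gamma$ is the identity coset, it matches
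\[
Y=\overline{\Gamma h}\qquad\text{with}\qquad F=\overline{Nx_0}.
\]

Likewise, a locally finite $\Gamma$-invariant measure $\nu$ on $\Hor$ defines a measure
\begin{equation}\label{eq:lift}
\tilde\mu(B)=\int_{\Hor}\Leb\{s:n_sg\in B\}\,d\nu(\pi(g))
\end{equation}
on $G$. This descends through the covering $G\to G/\Gamma$ to a locally finite $N$-invariant measure $\mu$, and every such $\mu$ arises in this way. An invariant Borel set is $\nu$-null exactly when its counterpart is $\mu$-null.

\subsection{The Groups}
Fix any sequence of positive numbers $t_1,t_2,\dots$. Starting from $\eps_0=1$, we choose positive numbers $\rho_1,\eps_1,\rho_2,\eps_2,\dots$ in this order, and set
\[
g_k(z)=2\eps_{k-1}-\frac{\rho_k^2}{z+e^{t_k/2}\rho_k},\qquad U_k=[-4\eps_k,4\eps_k].
\]
Thus
\[
g_k'(z)=\frac{\rho_k^2}{(z+e^{t_k/2}\rho_k)^2},\qquad
(g_k^{-1})'(z)=\frac{\rho_k^2}{(z-2\eps_{k-1})^2}.
\]
Given $\eps_{k-1}$, take $\rho_k$ so small that
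\begin{equation}\label{eq:far}
\begin{aligned}
g_k'&\le2^{-k}&&\text{on }\R\smallsetminus(-\eps_{k-1},\eps_{k-1}),\\
(g_k^{-1})'&\le2^{-k}&&\text{on }\R\smallsetminus(\eps_{k-1},3\eps_{k-1}).
\end{aligned}
\end{equation}
Whatever $\rho_k$ is, $g_k'(0)=e^{-t_k}$. So we can then take $\eps_k\le\eps_{k-1}/4$ so small that
\begin{equation}\label{eq:near}
|\log g_k'+t_k|\le\min(t_k/2,\,2^{-k})\qquad\text{on }U_k.
\end{equation}
Let $\Gamma=\langle g_1,g_2,\dots\rangle$ and $\Gamma_n=\langle g_1,\dots,g_n\rangle$, with $\Gamma_0$ trivial.

\subsection{Ping-pong}
We call $g_k^{\pm1}$ the \emph{letters of index $k$}. Let $I(g_k)$ and $I(g_k^{-1})$ be the closed intervals of radius $\rho_k$ centered at $2\eps_{k-1}$ and at $-e^{t_k/2}\rho_k$. By the formulas above, a letter $b$ has derivative less than $1$ exactly outside $I(b^{-1})$, and it maps the complement of $I(b^{-1})$ into $I(b)$. Hence \eqref{eq:far} and \eqref{eq:near} give
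\begin{equation}\label{eq:intervals}
I(g_k)\subset(\eps_{k-1},3\eps_{k-1}),\qquad I(g_k^{-1})\subset(-\eps_{k-1},-4\eps_k).
\end{equation}
So these intervals are pairwise disjoint. The set $U_n$ contains those of index greater than $n$ and misses the others. The point $0$ and the intervals $J_n=[3\eps_n,4\eps_n]$ miss them all.

By induction on length, a non-empty reduced word $\gamma=b_1\cdots b_m$ maps the complement of $I(b_m^{-1})$ into $I(b_1)$, with derivative less than $1$. In particular it sends $\infty$ into $U_0$. Thus $\Gamma$ is free and discrete, and $\Sigma=\Gamma\backslash\Hplane$ is an orientable hyperbolic surface. We also obtain:

\begin{fact}\label{fact:pingpong}
For every $n\ge0$:
\begin{enumerate}
\item the sets $\gamma U_n$, $\gamma\in\Gamma_n$, are disjoint intervals of length at most $8\eps_n$;
\item the sets $\gamma J_n$, $\gamma\in\Gamma$, are disjoint.
\end{enumerate}
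\end{fact}

Since $I(g_k)$ contains the attracting fixed point of $g_k$, the point $0$ is a limit point of $\Gamma$. Therefore $F\subseteq\mathcal E$.

\subsection{Increasing Words}

\begin{definition}
For $n\ge0$, let $P_n$ be the set of words $g_{k_1}\cdots g_{k_m}$ with $n<k_1<\dots<k_m$, including the empty word. Let $K_n=\overline{P_nh}\subseteq Y$.
\end{definition}

When such a word $p\in P_n$ is applied to $0$, each letter $g_{k_i}$ is evaluated at a point of $U_{k_i}$. So \eqref{eq:near} and the chain rule give
\begin{equation}\label{eq:sum}
p(0)\in U_n,\qquad \bigl|\log p'(0)+t_{k_1}+\dots+t_{k_m}\bigr|\le2^{-n}.
\end{equation}

\begin{lemma}\label{lem:main}
For every $c>0$ there is a finite set $\Phi\subset\Gamma$ such that every $\gamma\in\Gamma$ with $\gamma'(0)>c$ lies in $\Phi P_0$.
\end{lemma}

\begin{proof}
Write $\gamma=b_1\cdots b_m$ in reduced form. Then
\[
\gamma'(0)=\prod_{i=1}^m b_i'(z_i),\qquad z_i=b_{i+1}\cdots b_m(0),
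\]
where $z_m=0$ and $z_i\in I(b_{i+1})$ for $i<m$. Let $k$ be the index of $b_i$. Call $b_i$ \emph{good} if $b_i=g_k$ and the next letter, if there is one, has index greater than $k$. There are three cases.
\begin{itemize}[leftmargin=*]
\item If $b_i$ is good, then $z_i\in U_k$, so $b_i'(z_i)\le e^{-t_k/2}$ by \eqref{eq:near}.
\item If $b_i=g_k$ is not good, then $b_{i+1}$ equals $g_k$ or has index less than $k$. Hence $|z_i|\ge\eps_{k-1}$, and $b_i'(z_i)\le2^{-k}$ by \eqref{eq:far}.
\item If $b_i=g_k^{-1}$, then $z_i$ is $0$ or lies in some $I(b)$ with $b\ne g_k$. Hence $z_i\notin(\eps_{k-1},3\eps_{k-1})$ by \eqref{eq:intervals}, and $b_i'(z_i)\le2^{-k}$ by \eqref{eq:far}.
\end{itemize}
All factors are less than $1$, so each of them exceeds $c$. Fix $n$ with $2^{-n}<c$. Then every letter of index greater than $n$ is good. Cutting before the first such letter, if any, we get $\gamma=\gamma_0p$ with $\gamma_0\in\Gamma_n$ and $p\in P_n\subseteq P_0$. Each letter of $\gamma_0$ contributes a factor of at most
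\[
\max\bigl(1/2,\,e^{-t_1/2},\dots,e^{-t_n/2}\bigr)<1.
\]
So the length of $\gamma_0$ is bounded in terms of $c$, which leaves finitely many possibilities for $\gamma_0$.
\end{proof}

\begin{prop}\label{prop:structure}\leavevmode
\begin{enumerate}
\item $K_n\subseteq U_n\times(0,1]$ for $n\geq0$, and $K_{n-1}=K_n\sqcup g_nK_n$ for $n\ge1$.
\item Each compact subset of $Y$ is covered by finitely many $\Gamma$-translates of $K_0$. In particular $Y=\Gamma K_0$.
\item The sets $Y_n=\bigsqcup_{\gamma\in\Gamma_n}\gamma K_n$ increase with $n$, and their union is $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
By ping-pong, $Y\subseteq U_0\times(0,1]$ and $K_n\subseteq U_n\times(0,1]$. So the unions in (1) and (3) are disjoint by Fact \ref{fact:pingpong}(1). Since $P_{n-1}=P_n\cup g_nP_n$, we get (1).

A compact subset of $Y$ lies in the open set $\R\times(c,\infty)$ for some $c>0$. By Lemma \ref{lem:main} it therefore lies in $\overline{\Phi P_0h}=\Phi K_0$. This proves (2).

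Finally, (1) gives $Y_{n-1}\subseteq Y_n$. Hence $Y_n$ contains $K_0$, and so contains $\Gamma_nK_0$. Now (3) follows from (2).
\end{proof}

\section{Minimal Orbit Closures}

Throughout this section we assume that $\sum_kt_k<\infty$; for instance, $t_k=2^{-k}$. By \eqref{eq:sum},
\begin{equation}\label{eq:shrink}
K_n\subseteq U_n\times[c_n,1],\qquad\text{where } c_n=\exp\Bigl(-2^{-n}-\sum_{k>n}t_k\Bigr)\nearrow1.
\end{equation}
Thus the sets $K_n$ are compact and shrink to $h$.

\begin{theorem}\label{thm:minimal}
The set $F=\overline{Nx_0}$ is $N$-minimal and contains uncountably many $N$-orbits. Moreover $a_tF\cap F=\emptyset$ for all $t\ne0$, and so $F\ne\mathcal E$.
\end{theorem}

\begin{proof}
A point $y\in Y$ lies in $Y_n$ for all large $n$, so its $\Gamma$-orbit meets $K_n$ for all large $n$. Hence $h\in\overline{\Gamma y}$, and $\overline{\Gamma y}=Y$. This proves minimality.

Suppose that $y$ and $\phi_ty$ both lie in $Y$. For large $n$, each of them lies in a set $\gamma K_n$ with $\gamma\in\Gamma_n$. They have the same base point, so by Fact \ref{fact:pingpong}(1) the same $\gamma$ serves for both. Then $\gamma^{-1}y$ and $\phi_t\gamma^{-1}y$ lie in $K_n$, and \eqref{eq:shrink} gives $e^{-|t|}\ge c_n$. Letting $n\to\infty$ gives $t=0$. Thus $a_tF\cap F=\emptyset$ for $t\neq0$. Equivalently, a point of $Y$ is determined by its base point.

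By Proposition \ref{prop:structure}(1), $K_0$ is partitioned into the $2^n$ non-empty compact \emph{cylinders}
\[
C_\omega=g_1^{\omega_1}\cdots g_n^{\omega_n}K_n,\qquad\omega\in\{0,1\}^n,
\]
and $C_\omega=C_{\omega0}\sqcup C_{\omega1}$. The cylinders along an infinite binary sequence have non-empty intersection. This intersection has only one base point, by the length bound in Fact \ref{fact:pingpong}(1), so it is a single point. Reading off the digits is therefore a continuous bijection, and hence a homeomorphism,
\[
K_0\cong\{0,1\}^{\N}.
\]
Since $\Gamma$ is countable, $Y$ contains uncountably many orbits.
\end{proof}

\subsection{Invariant Measures}
We now spread the fair coin-tossing measure on $K_0$ over $Y$. Obtaining horocyclic measures from measures that are invariant under changing finitely many symbols is a familiar idea; compare \cite{BM,Sarig}.

\begin{theorem}\label{thm:measure}
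Up to scaling, $F$ carries exactly one non-zero locally finite $N$-invariant measure $\mu$. It has support $F$, it is ergodic, conservative and infinite, and $a_t.\mu\perp\mu$ for all $t\ne0$.
\end{theorem}

\begin{proof}
\emph{Construction.} Let $\beta$ be the probability measure on $K_0$ with $\beta(C_\omega)=2^{-n}$ for all $\omega\in\{0,1\}^n$, and let $\beta_n=\beta|_{K_n}$. On $K_n=C_{0\cdots0}$, the map $g_n$ changes the $n$th digit from $0$ to $1$ and keeps the others. So $\beta_{n-1}=\beta_n+(g_n)_*\beta_n$. Put
\[
\nu_n=\sum_{\gamma\in\Gamma_n}\gamma_*\beta_n.
\]
This is a $\Gamma_n$-invariant measure, and its summands live on the disjoint sets $\gamma K_n$. The summands with $\gamma\in\Gamma_{n-1}\sqcup\Gamma_{n-1}g_n$ add up to $\nu_{n-1}$, and the corresponding sets make up $Y_{n-1}$. Hence $\nu_n|_{Y_{n-1}}=\nu_{n-1}$.

The increasing limit $\nu=\lim_n\nu_n$ is thus a $\Gamma$-invariant Borel measure on $Y$ with $\nu|_{K_0}=\beta$. By Proposition \ref{prop:structure}(2), it is locally finite and has no atoms. Let $\mu$ be the corresponding measure on $G/\Gamma$. Its support is a non-empty closed invariant subset of $F$, and so equals $F$. Since $a_tF\cap F=\emptyset$, we have $a_t.\mu\perp\mu$ for $t\ne0$.

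\smallskip
\emph{Uniqueness and ergodicity.} Any locally finite $\Gamma$-invariant measure on $Y$ gives equal mass to the $2^n$ cylinders of length $n$, because they are translates of $K_n$. So it is a multiple of $\nu$ on $K_0$, and hence on $Y=\Gamma K_0$. Applying this to the restriction of $\nu$ to an invariant Borel set shows that $\nu$ is ergodic. Therefore $\mu$ is ergodic.

\smallskip
\emph{Conservativity.} Since $\nu$ has no atoms, every $N$-orbit is $\mu$-null. An ergodic flow with this property is conservative, by the following standard argument. Suppose $\mu(W)>0$, and put $m_x(B)=\Leb\{s:n_sx\in B\cap W\}$. For each Borel set $B$, the function $x\mapsto m_x(B)$ is invariant, hence almost everywhere constant. For $B=W$ the constant is positive, by Fubini's theorem. If it were finite, then letting $B$ range over a countable generating algebra would show that almost all the measures $m_x$ coincide. As $m_x$ is carried by $Nx$, one orbit would have full measure. So almost every orbit spends infinite time in $W$.

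\smallskip
\emph{Infinite mass.} By Fact \ref{fact:pingpong}(2), the set $\Omega_n=\{g\in G:g^{-1}\infty\in J_n\}$ injects into $G/\Gamma$. Given $(z,r)\in K_n$, define $g\in G$ by $g^{-1}(w)=z+rw$. Then $\pi(g)=(z,r)$ and $(n_sg)^{-1}\infty=z-r/s$. Substituting $w=z-r/s$, and using \eqref{eq:shrink} and $\eps_n\le4^{-n}$, we find
\[
\Leb\{s:n_sg\in\Omega_n\}=\int_{J_n}\frac{r\,dw}{(w-z)^2}\ge\frac{c_0\,\eps_n}{(8\eps_n)^2}\ge\frac{c_0}{64}\,4^n.
\]
Since $\nu(K_n)=2^{-n}$, formula \eqref{eq:lift} gives $\mu(F)\ge\tilde\mu(\Omega_n)\ge c_02^n/64$ for every $n$.
\end{proof}

\section{Fractional Hausdorff Dimension}

In this section $S\subseteq[1,\infty)$ is a non-empty closed set with $S+S\subseteq S$, and $S_0=S\cup\{0\}$. We take $(t_k)$ to list a countable dense subset of $S$, with each element appearing infinitely often. The following theorem is proved in \S\ref{sec:proof}.

\begin{theorem}\label{thm:semigroup}
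With this choice, $\overline{Nx_0}=\{n_sa_tx_0: s\in\R,\ t\in S_0\}$.
\end{theorem}

\subsection{Examples}
We need semigroups of prescribed dimension. The next lemma adapts the idea behind the additive groups of Erd\H{o}s and Volkmann \cite{EV}. Its lower bound uses the same kind of digit sets as \cite{SS}.

\begin{lemma}\label{lem:semigroup}
For every $\delta\in(0,1)$ there is a closed set $S\subseteq[1,\infty)$ with $S+S\subseteq S$ and $\dimH S=\delta$.
\end{lemma}

\begin{proof}
Let $m_j=\lceil\delta\, j!\rceil$ and
\[
S=\bigl\{t\ge1:\ \dist(t,2^{-m_j}\Z)\le t\,2^{-j!}\text{ for all }j\ge1\bigr\}.
\]
This set is closed, and $S+S\subseteq S$ by the triangle inequality. For fixed $M$, the set $S\cap[1,M]$ is covered by $O(2^{m_j})$ intervals of length $2M\,2^{-j!}$. Hence $\dimH S\le\delta$.

Call a position $i\ge1$ \emph{blocked} if $m_j<i\le j!$ for some $j$. Then $S$ contains every number $1+\sum_i\omega_i2^{-i}$ whose binary digits $\omega_i$ vanish at the blocked positions. Choosing the other digits by a fair coin defines a probability measure on $S$. If $m_j<n\le m_{j+1}$, the number of blocked positions up to $n$ is at most
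\[
(j-1)!+\bigl(\min(n,j!)-m_j\bigr)\le\frac{n}{\delta j}+(1-\delta)n.
\]
So every interval of length $2^{-n}$ has mass at most $3\cdot2^{-(\delta-o(1))n}$. The mass distribution principle \cite[Ch.~4]{Falconer} gives $\dimH S\ge\delta$.
\end{proof}

\begin{cor}\label{cor:dimension}
For every $\alpha\in(1,2)$, the sequence $(t_k)$ can be chosen so that $\dimH\overline{Nx_0}=\alpha$.
\end{cor}

\begin{proof}
Take $S$ from Lemma \ref{lem:semigroup} with $\delta=\alpha-1$. The map $(s,t)\mapsto n_sa_tx_0$ is an immersion of $\R^2$. It is therefore bi-Lipschitz on each member of a countable cover, and preserves Hausdorff dimension. By Theorem \ref{thm:semigroup} and the product formula $\dimH(\R\times E)=1+\dimH E$ \cite[Ch.~7]{Falconer},
\[
\dimH\overline{Nx_0}=\dimH(\R\times S_0)=1+\delta=\alpha.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:semigroup}}\label{sec:proof}
Since $\pi(a_t)=(0,e^{-t})$, we must show that
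\[
Y=\Gamma\,\{(0,e^{-t}):t\in S_0\}.
\]
We have $h\in Y$, and $g_kh=(g_k(0),e^{-t_k})$ with $g_k(0)\to0$. Every $t\in S$ is the limit of a subsequence of $(t_k)$. So $Y$ contains the right-hand side.

For the converse, by Proposition \ref{prop:structure}(2) it suffices to consider a point $y=\lim_ip_ih$ with $p_i\in P_0$. The numbers $p_i'(0)$ have a positive limit, and $t_k\ge1$ for all $k$. So the words $p_i$ have bounded length, by \eqref{eq:sum}. Pass to a subsequence along which the length is constant and the index in each position is either constant or tends to infinity. The constant indices come first, because the words are increasing. Hence $p_i=\gamma q_i$, where $\gamma$ is fixed and, for each $n$, the word $q_i$ lies in $P_n$ for all large $i$.

Every finite sum of the $t_k$ lies in $S_0$. So \eqref{eq:sum} gives
\[
q_i(0)\to0\qquad\text{and}\qquad\dist\bigl(-\log q_i'(0),S_0\bigr)\to0.
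\]
As $S_0$ is closed, $\gamma^{-1}y=\lim_iq_ih$ equals $(0,e^{-t})$ for some $t\in S_0$. \qed

\end{document}
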